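# From Bianchi identities to Vinogradov algebroids: Lie $p$-algebroids of every degree in terms of one bracket

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grützmann and Strobl showed that the Bianchi identities of a gauge theory with forms of degree at most $p$ amount to a Q-manifold of degree $p$. For $p=2$ they identified these Q-manifolds with exact vector bundle twisted Courant algebroids. We extend this identification to every $p$. With at least $p+1$ one-form fields and at least two $p$-form fields, Q-manifolds of degree $p$ are equivalent to exact Vinogradov algebroids, which consist of two vector bundles, a pairing and a single Leibniz bracket. The bound $p+1$ is optimal for every $p\ge3$. We also treat the case of a single $p$-form field, where contact Hamiltonians appear for an explicit list of field contents. A second version of the result uses all vector fields of negative degree and needs no assumption on the ranks. It decides for which N-manifolds a conjecture of Voronov holds.

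## 1 Introduction and Results

### 1.1 Motivation

Field strengths $F^\alpha=dA^\alpha-Q^\alpha(A)$ for a tower of gauge fields of form degrees $0,\dots,p$ define a vector field $Q$ of degree one on an N-manifold of degree $p$. If spacetime has dimension at least $p+2$, the ideal generated by the $F^\alpha$ is closed under $d$ exactly when $Q^2=0$ [GS, Theorem 1.1]. Gauge parameters are vector fields of degree $-1$, and they compose by the derived bracket $[[Q,\psi],\psi']$.

For $p=2$ this bracket is a complete substitute for $Q$. If there are at least two coordinates of degree 2, Lie 2-algebroids correspond up to isomorphism to exact $V$-twisted Courant algebroids [GS, Theorem 1.6]. For general $p$, Grützmann and Strobl axiomatize the derived bracket as a *Vinogradov algebroid*. They leave open which Vinogradov algebroids come from Q-manifolds.

A Vinogradov algebroid involves only the vector fields of degrees $-1$ and $-2$. Its axioms do not mention the degrees $-3,\dots,-p$, nor the higher brackets of a Lie $p$-algebroid. We show that it nevertheless encodes all of them, and that its axioms force all the higher Jacobi identities.

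### 1.2 Structure of the article

Subsections 1.4 and 1.5 state the results. Section 2 fixes notation. Sections 3 and 4 solve the linear problem in one fibre, and Section 4 contains the main new argument. Section 5 passes to algebroids, Section 6 treats isomorphisms, and Section 7 shows that the rank conditions are needed.

### 1.3 Relation to earlier work

The prototypes are Vaintrob's description of Lie algebroids [Vai] and Roytenberg's description of Courant algebroids [Roy]. In any degree, a Q-manifold with a chosen splitting can be described by brackets with up to $p+1$ entries [BP]. The descriptions below use no splitting.

Voronov [Vor] studied the operations induced by $Q$ on all vector fields of negative degree and explained how they determine $Q$. He conjectured that every abstract "second layer" of such operations comes from some $Q$. Theorem 1.3 and Proposition 7.1 settle this for N-manifolds, with the second layer formalized as in Definition 1.3.

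Grabowska, Grabowski and Ravanpak [GGR] computed the Tanaka prolongation of the negatively weighted vector fields on an ordinary vector space. They found extra derivations when the highest weight is at least twice the next one. Proposition 3.1 is a graded counterpart, and its proof for top rank at least two follows their method. The role of contact transformations in top rank one goes back to Lie and Bäcklund.

Our treatment of contact Hamiltonians follows Grabowski [Gra]. His contact Courant algebroids are the line bundle twisted Courant algebroids, so the case $p=2$ with one top coordinate is essentially due to him. Cueca [Cue] classified the homological Hamiltonians on $T^*[k]A[1]$ and computed their derived brackets on $A\oplus\Lambda^{k-1}A^*$. To our knowledge, the converse statements below, which start from the Vinogradov axioms, are new for $p\geq3$.

### 1.4 Mathematical results

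Let $\mathcal M$ be an N-manifold of degree $p\ge2$ with body $M$. It has $r_j$ coordinates of degree $j$, with $r_p\ge1$, and we call $(r_1,\dots,r_p)$ its *type*. Write $\mathfrak X_k$ for the vector fields of degree $k$. For $k<0$ these are the sections of a vector bundle over $M$. We put
$$\Gamma(W)=\mathfrak X_{-1},\qquad \Gamma(V)=\mathfrak X_{-2},\qquad (\psi,\psi')=[\psi,\psi'] .\tag{1.1}$$
For example, if $\mathcal M=E[1]\oplus U_2[2]\oplus U_3[3]$, then
$$W=E\oplus (E^*\otimes U_2)\oplus\big((\Lambda^2E^*\oplus U_2^*)\otimes U_3\big),\qquad V=U_2\oplus (E^*\otimes U_3),$$
and the pairing is given by contractions.

**Definition 1.1** ([GS, Section 5.2]). A *Vinogradov algebroid* consists of vector bundles $W,V$ over $M$ with a non-degenerate surjective symmetric pairing $W\otimes W\to V$, and of the following operations:

- an $\mathbb R$-bilinear bracket $[\cdot,\cdot]_W$ on $\Gamma(W)$;
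- a bundle map $\rho\colon W\to TM$;
- an $\mathbb R$-linear map $D\colon\Gamma(V)\to\Gamma(W)$;
- linear operators $\rho_D(\psi)$ on $\Gamma(V)$ with $\rho_D(\psi)(fv)=f\rho_D(\psi)v+\rho(\psi)(f)v$.

They are required to satisfy
$$\begin{aligned}
[\psi,[\psi',\psi'']_W]_W&=[[\psi,\psi']_W,\psi'']_W+[\psi',[\psi,\psi'']_W]_W,\\
[\psi,\psi]_W&=\tfrac12D(\psi,\psi),\\
\rho_D(\psi)(\psi',\psi')&=2([\psi,\psi']_W,\psi'),\\
D(fgv)+fg\,Dv&=fD(gv)+gD(fv).
\end{aligned}\tag{1.2}$$
We call the algebroid *exact of type* $(r_1,\dots,r_p)$ if its pairing is locally isomorphic to the pairing (1.1) of an N-manifold of that type.

For $p=2$, exactness means that $W\cong E\oplus\operatorname{Hom}(E,V)$ locally, with the standard pairing. In contrast to [GS], we impose no condition on the anchor $\rho$.

Suppose that $r_p=1$. Call the top coordinate $z$ and the other coordinates of positive degree $q^\gamma$. Attach to $q^\gamma$ a graded commutative variable $P_\gamma$ of degree $p-|\gamma|$, its *momentum*. Let $\mu$ be the least degree of a non-zero product $P_\gamma P_\delta$, with $\mu=\infty$ if there is none.

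**Definition 1.2.** $\mathcal M$ is of *contact type* if $r_p=1$ and $\mu\ge p$.

For contact type, let $\mathcal G$ be the graded Lie algebra of contact Hamiltonians described in Section 2. It contains $\mathfrak X$ and has the same negative part. For all other types put $\mathcal G=\mathfrak X$. An element $\Theta\in\mathcal G_1$ is *homological* if $[\Theta,\Theta]=0$. It defines the operations
$$[\psi,\psi']_W=[[\Theta,\psi],\psi'],\quad Dv=[\Theta,v],\quad \rho_D(\psi)v=[[\Theta,\psi],v],\quad \rho(\psi)f=[\Theta,\psi](f).\tag{1.3}$$

**Theorem 1.1.** *Let $r_1\ge p+1$. Then (1.3) is a bijection from the homological elements of $\mathcal G_1$ onto the Vinogradov algebroid structures on (1.1).*

*Every such structure comes from a unique Q-structure on $\mathcal M$, except when $r_p=1$ and $\mu\in\{p,p+1\}$. In those cases some structures come from no Q-structure on $\mathcal M$.*

*For every $p\ge3$, the bound $p+1$ cannot be replaced by $p$.*

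**Theorem 1.2.** *Let $r_1\ge p+1$ and $r_p\ge2$. The derived bracket is an equivalence from the groupoid of Q-manifolds of type $(r_1,\dots,r_p)$ to the groupoid of exact Vinogradov algebroids of that type.*

The condition on $r_1$ disappears if one keeps all negative degrees. Let $\mathfrak D$ be the Lie algebra of degree preserving derivations $L$ of $\mathfrak X_{<0}$ such that $L(fX)=fLX+\sigma_L(f)X$ for a vector field $\sigma_L$ on $M$, the *symbol* of $L$. Then $\mathfrak X_{<0}\oplus\mathfrak D$ is a graded Lie algebra with $\mathfrak D$ in degree zero.

**Definition 1.3.** A *two-layer structure* on $\mathcal M$ is a local $\mathbb R$-linear map $D\colon\mathfrak X_{<0}\to\mathfrak X_{<0}\oplus\mathfrak D$ of degree one such that:

1. $D[X,Y]=[DX,Y]+(-1)^{|X|}[X,DY]$;
2. the symbol $\rho(\psi)$ of $D\psi$ is $C^\infty(M)$-linear in $\psi\in\mathfrak X_{-1}$;
3. $DDX=0$ for $|X|\le-2$, and $D[D\psi,\psi']=[D\psi,D\psi']$ for $\psi,\psi'\in\mathfrak X_{-1}$.

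Voronov's differential is $D$ in degrees $\le-2$, and his second bracket is $\{X,Y\}=[DX,Y]$. This relation between the two holds in every derived example, and we have built it into the definition.

**Theorem 1.3.** *For every type, $\Theta\mapsto[\Theta,\cdot\,]$ is a bijection from the homological elements of $\mathcal G_1$ onto the two-layer structures on $\mathcal M$. In particular, if $r_p\ge2$, every two-layer structure comes from a unique Q-structure.*

For $p=2$ and $r_1\geq 1$, condition 1 on a pair $(\psi,v)$ reads $\rho_D(\psi)v=(\psi,Dv)$. This is the axiom that singles out the $V$-twisted Courant algebroids among Vinogradov algebroids. So Theorem 1.3 contains the reconstruction of $Q$ in [GS, Theorem 1.6], and Theorem 1.1 shows that the extra axiom is automatic for $r_1\ge3$.

### 1.5 Consequence for physical theories

Consider a tower of gauge fields with at least $p+1$ one-forms, in spacetime dimension at least $p+2$. By [GS, Theorem 1.1] and Step 4 of Section 5, the generalized Bianchi identities hold if and only if the derived bracket satisfies the single Leibniz identity in (1.2). If there are also at least two $p$-forms, Theorem 1.2 says that the consistent systems of field strengths, up to isomorphism of the target, are precisely the exact Vinogradov algebroids.

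## 2 Vector fields of negative degree and contact Hamiltonians

Let $x^i$ be coordinates on $M$ and $q^\alpha$ the coordinates of positive degree. Those of degree one are called $\xi^a$, $a=1,\dots,r$, where $r=r_1$. Those of degree $p$ are called $z$. The indices $\gamma,\delta,\epsilon$ refer to degrees below $p$, and $\kappa$ refers to degree $p-1$.

Let $A$ be the graded polynomial algebra in the $q^\alpha$. We use the following notation:

- $\mathfrak w=\operatorname{Der}A$ and $\mathfrak m=\mathfrak w_{<0}$;
- $U$ is the span of the $\partial_\alpha$, $E$ the span of the $\partial_a$, and $U_p$ the span of the $\partial_z$;
- $\mathfrak n\subset\mathfrak m$ consists of the fields vanishing at the origin;
- $\mathfrak h\subset\mathfrak m$ is spanned by $U$ and all $q^\gamma\partial_z$.

Then $\mathfrak w_{-p}=U_p$, and $\mathfrak w$ has nothing in lower degree. No element of $\mathfrak m$ depends on a coordinate $z$. Over a chart $O\subset M$ we have $\mathfrak X_{<0}=C^\infty(O)\otimes\mathfrak m$.

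Now let $r_p=1$. Regard vector fields as the functions on $T^*[p]\mathcal M$ that are linear in the fibre coordinates, and denote these coordinates by $\partial_i,\partial_\alpha$ too. The commutator becomes the canonical Poisson bracket. The coordinate $\partial_z$ has degree zero as a function.

A *contact Hamiltonian* is a function on the open set $\partial_z\neq0$ that is homogeneous of degree one under the fibre scaling by $\mathbb R^\times$. Locally it has the form
$$F(x,q^\gamma,z,P_i,P_\gamma)\,\partial_z,\qquad P_i=\partial_i/\partial_z,\quad P_\gamma=\partial_\gamma/\partial_z ,$$
where $F$ is smooth in $x$ and polynomial in the other variables. Its degree is defined as $\deg F-p$. These functions form a graded Lie algebra under the Poisson bracket. The vector fields are those with $F$ at most linear in the momenta.

Let $\mathfrak k\supset\mathfrak w$ be the subalgebra of Hamiltonians independent of $x^i$ and $P_i$. For contact type, every term with two momenta has $\deg F\ge p$. Hence $\mathcal G_{<0}=\mathfrak X_{<0}$ and $\mathfrak k_{<0}=\mathfrak m$. We put $\mathfrak g=\mathfrak k$ for contact type and $\mathfrak g=\mathfrak w$ otherwise. In both cases, over a chart,
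$$\mathcal G_0=C^\infty(O)\otimes\big(\mathfrak g_0\oplus\operatorname{span}\{\partial_i\}\big).$$

Write $Y(f)$ for the Poisson bracket of $Y$ with a function $f$. As for vector fields,
$$[fX,Y]=f[X,Y]-(-1)^{(|f|+|X|)|Y|}\,Y(f)X .\tag{2.1}$$
The operator $[\partial_\alpha,\cdot\,]$ is differentiation in $q^\alpha$, and we abbreviate $[\partial_\alpha,X]$ to $\partial_\alpha X$. If $F$ depends only on the momenta, then
$$[q^\gamma\partial_z,F\partial_z]=\pm\frac{\partial F}{\partial P_\gamma}\partial_z,\qquad
[q^\delta\partial_\epsilon,F\partial_z]=\pm P_\epsilon\frac{\partial F}{\partial P_\delta}\partial_z .\tag{2.2}$$
The *order* of a monomial $F\partial_z\in\mathfrak k$ is the number of factors of $F$, with $z$ counted twice. A bracket of monomials of orders $i$ and $j$ has order $i+j-2$.

We use the polynomial Poincaré lemma in the following form. If an abelian graded Lie algebra acts on polynomials by the partial derivatives in some of the variables, then every 1-cocycle is a coboundary.

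**Lemma 2.1.**

*(a) The centralizer of $\mathfrak h$ in $\mathfrak w$ is $U_p$. If $r_p=1$, the same holds in $\mathfrak k$.*

*(b) An element of $\mathcal G_k$, $k\ge0$, that commutes with $\mathfrak X_{<0}$ is zero.*

*(c) Let $r\ge p+1$. Then $[E,\mathfrak m_{-j}]=\mathfrak m_{-j-1}$ for $j\geq1$, and the pairing (1.1) is surjective and non-degenerate. For each $a$, the elements of $\mathfrak m_{-1}$ free of $\xi^a$ generate all elements of $\mathfrak m$ free of $\xi^a$.*

**Proof:** An element commuting with $U$ has constant coefficients. If it also commutes with all $q^\gamma\partial_z$, it contains no $\partial_\gamma$. This proves (a). For (b), the fields $x^i\partial_z$ exclude the $\partial_i$ in the same way, and what remains has degree $-p$.

A monomial $X\in\mathfrak m$ of degree $\le-2$ contains at most $p-2$ of the $\xi$'s. It equals $[\partial_b,\xi^bX]$ for any absent index $b$, and we can take $b\ne a$. This gives surjectivity and the statements on generation. Non-degeneracy then follows from (a). ∎

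## 3 Derivations of the negative part

For a linear map $\varphi$ of degree $k$ with values in $\mathfrak g$, put
$$\Delta(X,Y)=\varphi[X,Y]-[\varphi X,Y]-(-1)^{k|X|}[X,\varphi Y].$$
We call $\varphi$ a *derivation* if it is defined on $\mathfrak m$ and $\Delta=0$. We call it a *partial derivation* if it is defined on $\mathfrak m_{-1}\oplus\mathfrak m_{-2}$ and $\Delta$ vanishes on $\mathfrak m_{-1}\times\mathfrak m_{-1}$.

**Proposition 3.1.** *Every derivation $\mathfrak m\to\mathfrak g$ of degree $k\ge0$ is $[Z,\cdot\,]$ for a unique $Z\in\mathfrak g_k$.*

**Proof:** Uniqueness is Lemma 2.1(a). By the Poincaré lemma we may subtract an inner derivation and assume $\varphi(U)=0$. Then $\varphi$ commutes, up to sign, with all $\partial_\alpha$.

*The case $r_p\ge2$.* Let $c(X)\in U$ be the value of $\varphi X$ at the origin. By Taylor's formula it suffices to show $c(\mathfrak n)=0$. Since $\mathfrak n$ lies in degrees above $-p$, no element of $c(\mathfrak n)$ has a component in $U_p$.

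Take a monomial $X=f\partial_\beta\in\mathfrak n$, a top coordinate $z\ne q^\beta$, and $Y=q^\gamma\partial_z$. Evaluate $\Delta(X,Y)=0$ at the origin and take the $\partial_z$-component. The term $c([X,Y])$ contributes nothing, because $[X,Y]\in\mathfrak n$. The value of $[X,\varphi Y]$ at the origin is a multiple of $\partial_\beta$, so it contributes nothing either. The remaining term is the $\partial_\gamma$-component of $c(X)$, which therefore vanishes. Hence $c=0$.

*The case $r_p=1$, with values in $\mathfrak k$.* The elements $\varphi(q^\gamma\partial_z)$ commute with $U$, so they lie in $\mathbb R[P]\partial_z$. Apply the Poincaré lemma in the variables $P$, using (2.2). After subtracting the inner derivation of an element of $\mathbb R[P]\partial_z$, we have $\varphi(\mathfrak h)=0$.

Let $X\in\mathfrak m_{-j}$ and suppose that $\varphi$ vanishes in degrees below $-j$. Then $\varphi X$ commutes with $\mathfrak h$, so $\varphi X\in U_p$. This is compatible with the degree of $\varphi X$ only if $\varphi X=0$, or if $k=0$ and $j=p$. In the latter case $X\in\mathfrak h$. So $\varphi=0$ by induction. This proves the proposition for contact type.

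*The case $r_p=1$ and $\mu<p$.* The preceding argument gives $\varphi=[F\partial_z,\cdot\,]$ with $\deg F=p+k$. Subtract the terms of $F$ that are at most linear in $P$, since they form an element of $\mathfrak w_k$. We must show that the rest vanishes.

We know that $[F\partial_z,\mathfrak m]\subset\mathfrak w$. Bracketing with $U$ shows that $F=F(P)$. By (2.2), $F$ is then quadratic, and
$$P_\epsilon\,\frac{\partial F}{\partial P_\delta}=0\qquad\text{whenever }\deg P_\epsilon<\deg P_\delta .$$
Suppose that $P_\gamma P_\delta$ occurs in $F$, with $\deg P_\gamma\le\deg P_\delta$. Any momentum of lower degree than $P_\delta$ annihilates a linear form that contains $P_\gamma$. It must therefore be odd and equal to $P_\gamma$. It follows that no non-zero product of two momenta has lower degree than $P_\gamma P_\delta$. Thus $p+k=\mu<p$, a contradiction. ∎

## 4 From one bracket to all brackets

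**Proposition 4.1.** *Let $r\ge p+1$. Every partial derivation of degree $k\in\{0,1\}$ extends to a derivation. It is therefore $[Z,\cdot\,]$ for a unique $Z\in\mathfrak g_k$.*

The difficulty is that the hypothesis controls only pairs of degree $-1$. We raise other pairs to this degree by multiplying with odd coordinates on which $\varphi$ does not act.

**Proof:** Uniqueness follows from Lemma 2.1.

First let $p=2$ and $\mathfrak g=\mathfrak k$. For degree reasons only $\Delta(\psi,\partial_z)$ with $k=1$ can be non-zero. Here
$$\Delta(\psi,[\psi,\psi])=-2[[\varphi\psi,\psi],\psi]+2[\psi,[\varphi\psi,\psi]]=0 .$$
On a dense set of $\psi$, the element $[\psi,\psi]$ is a non-zero multiple of $\partial_z$. So $\Delta=0$.

In all remaining cases the following holds:

> (∗) A monomial of $\mathfrak g$ of degree $\le0$ contains at most one factor $\partial_a$, $1\le a\le r$.

This is clear in $\mathfrak w$. In $\mathfrak k$ it holds because $2(p-1)>p$ for $p\geq3$.

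Write $\mathfrak m=E\oplus\mathfrak m'$, where $\mathfrak m'$ is spanned by the monomials containing no $\partial_a$. For homogeneous $X$ put $w(X)=-|X|$.

*Step 1: the extension.* By the Poincaré lemma we may assume $\varphi(E)=0$. For a monomial $X\in\mathfrak m'$ with $w(X)\ge2$, define recursively
$$\varphi X=(-1)^k\,\partial_a\varphi(\xi^aX),$$
where $\xi^a$ does not occur in $X$. For $w(X)=2$ this is the given value. For $w(X)\geq3$, two choices $a,b$ both give $\partial_a\partial_b\varphi(\xi^b\xi^aX)$, so the definition is unambiguous.

We have
$$\varphi(\partial_aX)=(-1)^k\partial_a\varphi X\qquad\text{for all }X\in\mathfrak m\text{ and all }a.\tag{4.1}$$
For $w(X)=1$ this is the hypothesis. For $w(X)\geq2$ it is the definition if $\xi^a$ occurs in $X$, and it follows from $\partial_a^2=0$ otherwise. Thus $\Delta(E,\mathfrak m)=0$.

*Step 2: charges.* The $a$-*charge* of a monomial is the number of its factors $\xi^a$ minus the number of its factors $\partial_a$. Brackets add charges. By decomposing $\varphi$, we may assume that it shifts the $a$-charge by a fixed integer $\lambda_a$ for each $a$.

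Suppose $\lambda_b>0$. If a monomial $X\in\mathfrak m'$ contains $\xi^b$, then $\varphi X$ has $b$-charge at least two and vanishes. If it does not, then $\varphi X$ is divisible by $\xi^b$ and is annihilated by $\partial_b$, so it vanishes as well. We may therefore assume $\lambda_b\le0$ for all $b$. Put
$$N=\{a:\lambda_a<0\},\qquad n=|N|,\qquad c=r-n .$$

Let $b\notin N$ and let $X\in\mathfrak m'$ be a monomial. If $X$ is free of $\xi^b$, then so is $\varphi X$ by (4.1). If $X$ contains $\xi^b$, then $\varphi X$ is divisible by $\xi^b$. In both cases the charge shows that $\varphi X$ contains no $\partial_b$. With (4.1) and (2.1) we obtain
$$\varphi(\xi^bX)=(-1)^k\xi^b\varphi X,\qquad \Delta(\xi^bX,Y)=(-1)^k\xi^b\Delta(X,Y)\tag{4.2}$$
for $X,Y\in\mathfrak m'$ with $w(X)\ge2$. By graded antisymmetry, the second formula has an analogue in $Y$.

Call a monomial of $\mathfrak m'$ *reduced* if it contains no $\xi^b$ with $b\notin N$. By (4.2), $\varphi$ and $\Delta$ are determined by their values on reduced monomials. We claim that
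$$\Delta(X,Y)=0\qquad\text{for reduced }X,Y\text{ with }w(X)+w(Y)\le c+2 .\tag{4.3}$$
Indeed, we can choose disjoint sets $J,J'$ of $w(X)-1$ and $w(Y)-1$ indices outside $N$. Write $\xi^J$ for the corresponding product. Then
$$\xi^J\xi^{J'}\Delta(X,Y)=\pm\Delta(\xi^JX,\xi^{J'}Y)=0$$
by hypothesis. Since $\Delta(X,Y)$ is free of these variables, (4.3) follows.

If $n\le2$, then $c+2\ge p+1$. For the reduced pairs not covered by (4.3), $\Delta(X,Y)$ has degree below $-p$. Hence $\Delta=0$, and we are done.

It remains to show that $n\ge3$ forces $\varphi=0$. Suppose otherwise. By (∗), a reduced monomial with $\varphi X\ne0$ contains all the $\xi^a$, $a\in N$, with at most one exception. Consequently
$$3\le n\le p,\qquad c\ge p+1-n .$$

*Step 3: no value of $\varphi$ contains a factor $\partial_a$.* Suppose that $\partial_a$ occurs in $\varphi X$, with $X$ reduced. Replacing $X$ by $\partial_aX$ if necessary, we may assume that $\varphi X$ has $a$-charge $-1$. By (∗) and the other charges,
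$$\varphi X=g\,\partial_a,$$
where $g\ne0$ contains no $\xi^b$ and no $\partial_b$. Since $\deg g=k+1-w(X)$, either $w(X)=1$, or $w(X)=2$, $k=1$ and $g$ is constant.

Let $w(X)=1$. Choose a product $h$ of $n-2$ of the variables $\xi^b$, $b\in N$, that includes $\xi^a$. Put $Y=h\partial_z$. Then $\varphi Y=0$ and $[X,Y]=0$. Moreover $w(X)+w(Y)=p-n+3\le c+2$. So (4.3) gives
$$0=[\varphi X,Y]=g\,(\partial_ah)\,\partial_z ,$$
which is false.

Hence $w(X)=2$ and $k=1$. For $b\in N$ put $Y_b=(\partial_b\xi^N)\partial_z$, so that $w(Y_b)=p-n+1$. Since $Y_b$ lacks $\xi^b$, the analysis just made applies to it. It gives $\varphi Y_b=g_b\partial_b$ with $g_b$ constant, and $g_b\ne0$ only if $w(Y_b)=2$.

Take $b\ne a$. Then $[X,Y_b]=0$ and $[\varphi X,Y_b]\ne0$, and (4.3) applies to $(X,Y_b)$. It forces $g_b\ne0$. Thus all the $Y_b$ have $w=2$, and (4.3) applies to every pair $(Y_b,Y_{b'})$ with $b\neq b'$. It gives
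$$0=[\varphi Y_b,Y_{b'}]+[Y_b,\varphi Y_{b'}]=(g_b+g_{b'})\,(\partial_b\partial_{b'}\xi^N)\,\partial_z .$$
Since $n\ge3$, all the $g_b$ vanish. This is a contradiction.

*Step 4: conclusion.* Let $X$ be reduced with $B=\varphi X\ne0$. By Step 3, $X$ is divisible by $\xi^N$, and $B$ contains no $\xi^a$ and no $\partial_a$. In particular $w(X)\le p-n$, so
$$|B|\ge n-p\ge3-p .\tag{4.4}$$

Let $Y\in\mathfrak m'$ be a monomial free of all $\xi$'s, with $l=w(Y)\ge2$. We show that $[B,Y]=0$. Let $h$ be a product of $\min(n-1,l-1)\ge1$ of the $\xi^a$, $a\in N$. Then $\varphi(hY)=0$ and $[X,hY]=0$.

If $w(X)+w(hY)\le c+2$, then (4.3) gives $h[B,Y]=0$, hence $[B,Y]=0$. Otherwise $w(hY)>1$, because $w(X)<c$. In that case $w(hY)=l-n+1$, so $w(X)+l>r+1\ge p+2$. Then $[B,Y]$ has degree below $-p$ and again vanishes.

Apply this to $Y=\partial_\alpha$ with $|\alpha|\ge2$, and to $Y=q^\gamma\partial_z$ with $2\le|\gamma|\le p-2$. We find that $B$ has constant coefficients and involves only the $\partial_\kappa$ and $\partial_z$. For contact type, products of two $P_\kappa$ vanish, because $2<p\le\mu$. In every case, therefore, $|B|\le1-p$. This contradicts (4.4). ∎

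## 5 From Vinogradov algebroids to Q-structures

The anchor and the dependence on the base are controlled by the following lemma.

**Lemma 5.1.** *Let $\tau\colon\mathfrak m\to\mathfrak g$ be linear of degree one, and let $\eta$ be a linear form on $\mathfrak m$ supported in degree $-1$. Suppose that*
$$\tau[X,Y]=[\tau X,Y]-(-1)^{|X|}\eta(Y)X\tag{5.1}$$
*for all $X,Y\in\mathfrak m$. Then:*

*(a) $\eta$ vanishes on all monomials other than the $\partial_a$ and, for contact type, the $q^\kappa\partial_z$.*

*(b) If $\eta=0$, then $\tau=0$.*

*For $r\ge p+1$, the same conclusions hold if $\tau$ is defined only on $\mathfrak m_{-1}\oplus\mathfrak m_{-2}$ and (5.1) is assumed only for $X,Y\in\mathfrak m_{-1}$.*

**Proof:** (a) Let $Y\in\mathfrak m_{-1}$ be one of the other monomials. For any $X$ that commutes with $Y$ and to which (5.1) applies, we have $[\tau X,Y]=\pm\eta(Y)X$.

In the second setting take $X=\partial_a$ with $\xi^a$ absent from $Y$. If $\mathfrak g=\mathfrak w$, both $\tau X\in\mathfrak w_0$ and $Y$ vanish at the origin, and so does their bracket. If $\mathfrak g=\mathfrak k$, both have order at least two, and so does their bracket. Either way $\eta(Y)=0$.

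In the first setting with $\mathfrak g=\mathfrak k$, take $X=\partial_z$. Then $\tau X$ has order one, so $[\tau X,Y]$ has positive order and $\eta(Y)=0$.

In the first setting with $\mathfrak g=\mathfrak w$, write $Y=f\partial_\beta$. If $f$ is not linear, take $X=\partial_z$; then $[\tau X,Y]$ vanishes at the origin. If $f$ is a coordinate, there is a third coordinate $q^\alpha\ne f,q^\beta$. Otherwise the only momentum would be odd, and the type would be contact. Take $X=\partial_\alpha$. The value of $[\tau X,Y]$ at the origin is a multiple of $\partial_\beta$, so $\eta(Y)=0$.

(b) In the first setting, suppose that $\tau$ vanishes in degrees below $|X|$. Then $\tau X$ commutes with $\mathfrak h$ and has degree above $-p$, so it is zero. Induction gives $\tau=0$.

In the second setting, $Z=\tau\partial_a$ commutes with all elements of $\mathfrak m_{-1}$ that are free of $\xi^a$. By Lemma 2.1(c) it commutes with $U$ and with all $q^\gamma\partial_z$, $q^\gamma\ne\xi^a$. In $\mathfrak w_0$ this forces $Z=0$. In $\mathfrak k_0$ it gives $Z=F(P_a)\partial_z$ with $\deg F=p$. No non-zero power of $P_a$ has degree $p$: its degree is $p-1$, and for $p=2$ it is odd. So $Z=0$ again.

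Thus $\tau(E)=0$, and $\tau$ vanishes on $\mathfrak m_{-2}=[E,\mathfrak m_{-1}]$. Now (5.1) says that $\tau(\mathfrak m_{-1})$ commutes with $\mathfrak m_{-1}$. By Lemma 2.1 it is zero. ∎

**Proof of the bijections in Theorems 1.1 and 1.3:** For a homological $\Theta$, the identities between brackets in either definition are instances of the Jacobi identity, as in the usual derived bracket construction [KS]. In addition,
$$[\Theta,fX]=f[\Theta,X]+\Theta(f)X ,$$
and the last term contains no $\partial_i$. This shows that the anchor is $C^\infty(M)$-linear and that $D$ satisfies the last axiom of (1.2). By Lemma 2.1, $\Theta$ is determined by the structure it induces.

Conversely, let a structure be given. In the Vinogradov case, the third axiom of (1.2) and non-degeneracy give
$$[\psi,f\psi']_W=f[\psi,\psi']_W+\rho(\psi)(f)\psi' .$$
The fourth axiom makes $D$ local, and the second then makes the bracket local in both entries. By uniqueness, local choices of $\Theta$ glue. We may therefore work in a chart $O$.

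Call a pair $(X,Y)$ *admissible* if both entries have degree $-1$ in the Vinogradov case. In the two-layer case all pairs are admissible.

*Step 1: left multiplications lie in $\mathcal G_0$.* Let $L_\psi$ be the pair $([\psi,\cdot\,]_W,\rho_D(\psi))$ in the first case and $D\psi$ in the second. The operator $L_\psi-[\rho^i(\psi)\partial_i,\cdot\,]$ is $C^\infty(O)$-linear. At each point it is a partial derivation, respectively a derivation, of degree zero.

By Propositions 4.1 and 3.1, $L_\psi=[\varphi\psi,\cdot\,]$ for a unique $\varphi\psi\in\mathcal G_0$. Smoothness is automatic, since we invert one fixed linear map at every point. Put $\varphi=D$ in the lower degrees. For admissible pairs we then have
$$\varphi[X,Y]=[\varphi X,Y]+(-1)^{|X|}[X,\varphi Y].\tag{5.2}$$

*Step 2: the anchor.* Fix $f\in C^\infty(O)$. For constant sections $X,Y\in\mathfrak m$ put
$$\tau X=\varphi(fX)-f\varphi X,\qquad \eta(Y)=\rho(Y)f ,$$
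with $\eta=0$ in degrees below $-1$. Since $\rho$ is a bundle map, $\tau X$ contains no $\partial_i$. Subtract $f$ times (5.2) for $(X,Y)$ from (5.2) for $(fX,Y)$, and use (2.1). The result is (5.1) at every point of $O$.

By Lemma 5.1(a), $\rho$ vanishes on all monomials except $Y_A\in\{\partial_a\}$, or $Y_A\in\{\partial_a,q^\kappa\partial_z\}$ for contact type. Let $\ell^A\in\{\xi^a,\pm P_\kappa\}$ be the dual functions of degree one, so that $Y(\ell^A)$ is the coefficient of $Y_A$ in $Y\in\mathfrak m_{-1}$. Then
$$\Theta'=\sum_A\rho^i(Y_A)\,\ell^A\partial_i\in\mathcal G_1$$
has anchor $\rho$. Replace $\varphi$ by $\varphi-[\Theta',\cdot\,]$. It still satisfies (5.2), and its values now contain no $\partial_i$.

*Step 3: the vertical part.* At each point of $O$, the restriction of $\varphi$ to constant sections is a partial derivation, respectively a derivation, of degree one. It therefore equals $[\Theta'',\cdot\,]$ for some $\Theta''\in C^\infty(O)\otimes\mathfrak g_1$. After subtracting this as well, $\varphi$ has zero anchor and vanishes on constant sections.

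Repeat the computation of Step 2 for the new $\varphi$. Now $\eta=0$, so Lemma 5.1(b) gives $\varphi(fX)=0$ for all $f$ and $X$. Hence the original $\varphi$ is $[\Theta,\cdot\,]$ with $\Theta=\Theta'+\Theta''$.

*Step 4: $\Theta$ is homological.* Put $R=\frac12[\Theta,\Theta]$. For any $\Theta\in\mathcal G_1$,
$$[\Theta,[[\Theta,\psi],\psi']]-[[\Theta,\psi],[\Theta,\psi']]=[[R,\psi],\psi'].$$
The Leibniz identity in (1.2) is therefore equivalent to $[[[R,\psi],\psi'],\psi'']=0$. Since $\mathfrak X_{-1}$ generates $\mathfrak X_{<0}$, three applications of Lemma 2.1(b) give $R=0$.

In the two-layer case, condition 3 gives $[R,X]=0$ for $|X|\le-2$, and $[[R,\psi],\psi']=0$. By the Jacobi identity, $[R,\psi]$ then commutes with all of $\mathfrak X_{<0}$. So $[R,\psi]=0$, and hence $R=0$. ∎

## 6 Isomorphisms

All automorphisms in this section preserve degrees.

**Lemma 6.1.** *Let $r_p\ge2$. Then the map $\operatorname{Aut}A\to\operatorname{Aut}\mathfrak m$ is bijective. If also $r\ge p+1$, then restriction identifies $\operatorname{Aut}\mathfrak m$ with the automorphism group of the pairing $\mathfrak m_{-1}\times\mathfrak m_{-1}\to\mathfrak m_{-2}$.*

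**Proof:** An automorphism of $A$ that fixes all $\partial_\alpha$ is the identity. So the first map is injective.

For surjectivity we first characterize $\mathfrak n$, by the rank argument familiar from Bäcklund's theorem. Let $X\in\mathfrak m_{-j}$ with $j<p$, and consider the subspace $[X,\mathfrak m_{j-p}]\subset U_p$. If $X=f\partial_\beta\in\mathfrak n$, evaluation at the origin shows that this subspace lies in $\mathbb R\partial_\beta$. If $X\notin\mathfrak n$, the brackets with the $q^\gamma\partial_z$ give all of $U_p$. Thus $\mathfrak n_{-j}$ is spanned by the $X$ for which the subspace has dimension at most one. Every $g\in\operatorname{Aut}\mathfrak m$ therefore preserves $\mathfrak n$.

The fields $e_\alpha=g\partial_\alpha$ commute, and their values at the origin form a basis of $U$. Define
$$(Tf)(\tilde q)=\big(\exp(\tilde q^\alpha e_\alpha)f\big)\big|_{q=0}.$$
This is an algebra endomorphism of $A$ with invertible linear part, hence an automorphism. It satisfies $Te_\alpha T^{-1}=\partial_\alpha$.

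After composing with $T$, we may assume that $g$ fixes $U$ pointwise and preserves $\mathfrak n$. Then $g-\mathrm{id}$ commutes with all $\partial_\alpha$ and takes values in $\mathfrak n$. By Taylor's formula it is zero.

Now let $r\ge p+1$. Restriction is injective by Lemma 2.1(c). For surjectivity we use the standard construction of a graded Lie algebra from its degrees $-1,0,1$ [Kac].

Let $g$ be an automorphism of the pairing. By Proposition 4.1, $\mathfrak w_0$ and $\mathfrak w_1$ are the spaces of partial derivations of degrees zero and one. So $g$ acts on both by conjugation, compatibly with their brackets with $\mathfrak m_{-1}$.

Let $\mathfrak f$ be the free graded Lie algebra on $\mathfrak m_{-1}$, and let $K$ be the kernel of $\mathfrak f\to\mathfrak m$. Each $Y\in\mathfrak w_1$ defines a derivation $\delta_Y\colon\mathfrak f\to\mathfrak f\oplus\mathfrak w_0$ that covers $[Y,\cdot\,]$. These satisfy $g\delta_Y=\delta_{gY}g$.

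Let $\mathcal E$ be the Euler field. For $X\in\mathfrak m_{-j}$ with $j\ge2$ we have $[\xi^a\mathcal E,X]=-j\,\xi^aX$. As $r>p$, this vanishes for all $a$ only if $X=0$. Hence an element of $\mathfrak f_{-j}$, $j\geq2$, lies in $K$ exactly when all its images under the $\delta_Y$ do. Since $K_{-1}=0$, induction on $j$ gives $gK=K$. So $g$ extends to $\mathfrak m$. ∎

**Proof of Theorem 1.2:** The bijections of Lemma 6.1 are homomorphisms of Lie groups, hence isomorphisms of Lie groups. N-manifolds of the given type are glued from local models by smooth maps into $\operatorname{Aut}A$. Exact pairings are glued by smooth maps into the automorphism group of the model pairing.

Thus every exact pairing has the form (1.1), and every isomorphism of such pairings comes from a unique isomorphism of N-manifolds. By the bijection of Theorem 1.1, each Vinogradov structure comes from a unique $Q$. By the same uniqueness, an isomorphism intertwines two Vinogradov structures exactly when it intertwines their Q-structures. ∎

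## 7 The rank conditions

We first determine when the contact Hamiltonians give something new.

**Proposition 7.1.** *Every two-layer structure on $\mathcal M$ comes from a Q-structure on $\mathcal M$, unless $\mathcal M$ is of contact type and there is a non-zero monomial of degree $p+1$ of one of the forms*
$$P_\gamma P_\delta,\qquad \xi^aP_\gamma P_\delta,\qquad P_\kappa P_\gamma P_\delta,\qquad P_iP_\kappa .\tag{7.1}$$
*In that case some two-layer structure does not. For $r_1\ge2$, this exception occurs exactly when $r_p=1$ and $\mu\in\{p,p+1\}$.*

**Proof:** For contact type, a product of two momenta has degree at least $p$. So (7.1) lists all monomials of degree $p+1$ with at least two momenta. If there are none, then $\mathcal G_1=\mathfrak X_1$ and Theorem 1.3 applies.

Otherwise let $F$ be such a monomial. Put $\Theta=\chi F\partial_z$, where $\chi(x)\neq0$ is supported in a chart. The bracket $[\Theta,\Theta]$ can be non-zero only if $\chi F$ depends on a pair of conjugate variables. This happens only for $\xi^aP_aP_\delta$ and for $P_iP_\kappa$. In both cases the remaining momentum has degree one and appears squared in $[\Theta,\Theta]$. So $\Theta$ is homological. By the uniqueness in Theorem 1.3, its structure comes from no vector field.

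Let $r_1\ge2$. If $\mu=p+1$, the first form in (7.1) occurs. If $\mu=p$, the second does. If $\mu\ge p+2$, the first three are absent. In that case there is also no $P_\kappa$, since its product with a suitable $P_a$ would be non-zero of degree $p$. ∎

For $r_1\geq p+1$, the same $\Theta$ gives a Vinogradov structure that comes from no Q-structure. This proves the second paragraph of Theorem 1.1. For example, with $r_p=1$ and $r_1\geq p+1$, the exception always occurs for $p=2$, and it occurs for $p=3$ exactly when $r_2\le1$. For $p=2$, the Hamiltonians cubic in the momenta give the counterexample at the end of [GS, Section 5].

The last assertion of Theorem 1.1 follows from an example over a point.

**Example 7.2.** Let $p\ge3$, take the type $(p,0,\dots,0,s)$ with $s\ge2$, and put $S=U_p$. Contraction with $\xi^1\cdots\xi^p$ gives identifications
$$W=E\oplus(E\otimes S),\qquad V=\Lambda^2E\otimes S,\qquad (e,e'\otimes u)=e\wedge e'\otimes u .$$
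Both summands of $W$ are isotropic.

Choose non-zero $\theta\in E^*$ and $\sigma\in S^*$. Define a linear map $L\colon W\to\mathfrak{gl}(E)\oplus\mathfrak{gl}(S)$ by $L_e=0$ and
$$L_{e\otimes u}=\Big(\sigma(u)\big(e\otimes\theta-\theta(e)\,\mathrm{id}\big),\ \theta(e)\big(\sigma(u)\,\mathrm{id}-u\otimes\sigma\big)\Big).$$
Let $[\psi,\cdot\,]_W$ and $\rho_D(\psi)$ be the natural actions of $L_\psi$ on $W$ and $V$. They preserve the pairing. Explicitly,
$$\begin{aligned}
[e\otimes u,e']_W&=\sigma(u)\big(\theta(e')e-\theta(e)e'\big),\\
[e\otimes u,e'\otimes u']_W&=\sigma(u)\theta(e')\,e\otimes u'-\sigma(u')\theta(e)\,e'\otimes u .
\end{aligned}$$
The first expression is skew in $e,e'$, and we take it as the definition of $D(e'\wedge e\otimes u)$. The second is skew in its two arguments. So the second axiom of (1.2) holds.

The Leibniz identity follows from $L_{[\psi,\psi']_W}=[L_\psi,L_{\psi'}]$. Both sides vanish if one argument lies in $E$. For $\psi=e\otimes u$ and $\psi'=e'\otimes u'$, both equal
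$$\Big(\sigma(u)\sigma(u')\big(\theta(e')e-\theta(e)e'\big)\otimes\theta,\ \ \theta(e)\theta(e')\big(\sigma(u')u-\sigma(u)u'\big)\otimes\sigma\Big).$$
We have thus obtained an exact Vinogradov algebroid whose bracket on $E\otimes S$ is non-zero.

For any vector field $Q$ of degree one on this N-manifold, the functions $Q\xi^a$ are independent of the top coordinates, because $p\ge3$. Hence $[Q,f(\xi)\partial_z]$ is a sum of terms $h(\xi)\partial_{z'}$, and the derived bracket vanishes on $E\otimes S$. So the structure above is not derived from any $Q$.

The classification of Vinogradov algebroids with $r_1\le p$ thus involves further structures, and we have not attempted it. For these ranks Theorem 1.3 remains available.
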